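\documentclass[onecolumn,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nearly complete Bose-Einstein condensation into an excited state,\\
far above the ideal gas critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that repulsion can make bosons condense into an excited state at equilibrium, at a temperature exceeding the ideal gas critical temperature by an arbitrarily large factor. The proof treats the exact grand canonical state of particles with a soft pair potential in a cubic network of pores, and holds in the thermodynamic limit. The condensate fraction can be made as close to one as desired. With $\nu$ particles per unit cell, the gain over the free gas of the same mean density is of order $\nu^{1/3}$, which is the best possible order for a periodic system at fixed condensate fraction. The gain over the ideal gas in the same pores is exponential in $\sqrt{\nu}$.
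\begin{description}
\item[PACS numbers] 05.30.Jp, 03.75.Hh, 67.85.Hj
\end{description}
\end{abstract}

\maketitle

In a Bose-Einstein condensate (BEC), one orbital holds a fraction of the particles that stays positive as the system grows \cite{penrose}. Repulsion usually raises the critical temperature only modestly. Simulations find at most about 6.5\% in the uniform gas \cite{pilati}, and up to 40\% in an optical lattice \cite{nguyen}. Olsen \cite{olsen} proposed that far more could be gained if the particles condensed into an excited state that lowers their interaction energy. The evidence was a mean field calculation for a finite patch of H$_2$ in a graphene slit pore, which gave condensation up to 60 K.

This letter proves that such a mechanism works in an infinite system, with no mean field approximation, and determines the order of the largest gain in temperature that a periodic system allows. We use a three-dimensional network of pores because, as shown at the end, a single slit pore cannot hold a condensate in the thermodynamic limit.

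Networks of channels were studied by Shevchenko and Fil \cite{network}. Their approximate theory gives a transition temperature proportional to the linear density divided by the channel length, and they noted that localization at the junctions suppresses ideal gas condensation exponentially. Our result confirms this temperature scale rigorously. Proofs of condensation in the thermodynamic limit are rare. They include the half-filled hard-core lattice gas \cite{alssy} and the recently announced theorem for dilute hard spheres \cite{openai}, which gives a positive fraction in the constant orbital far below the ideal gas critical temperature (see also Ref.~\cite{suto}). We assume none of these results. We know of no earlier proof, for a continuum gas with short-range interactions in the thermodynamic limit, of condensation above the ideal gas critical temperature or into an excited state.

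We set $\hbar^2/2m=k_B=1$ and take the pore width as the unit of length. On a cubic torus of side $LA$, with $L$ and $A$ integers, let $\Omega$ be the set of points having at least two coordinates less than $1/2$ from a multiple of $A$. It consists of square channels that meet at $L^3$ junctions. Let $h=-\nabla^2$ on $\Omega$ with hard walls, so that the lowest transverse energy of a channel is $2\pi^2$. Including the chemical potential, the Hamiltonian is
\begin{equation}
H=\sum_i(h_i-\mu)+\eps\sum_{i<j}v(x_i-x_j).
\end{equation}
The potential $v\ge0$ is even and continuous, vanishes for $|x|>R$, and has a strictly positive Fourier transform. We normalize $v(0)=1$, so $v\le1$. An example is $v=(1-|x|)_+^2$.

Brackets denote the Gibbs state $e^{-\beta H}/Z$ on Fock space, with $\beta=1/T$. Its one-body density matrix is $\gamma$, its density is $\rho(x)$, and $\nu=\langle N\rangle/L^3$. We compare $T$ with two critical temperatures. One is $T_0=4\pi[\nu/\zeta(3/2)]^{2/3}A^{-2}$, for the free gas of the same mean density. The other is $T_\Omega$, for the ideal gas in the same pores with the same $\nu$. The condensate orbital will be $\hat\psi=\psi/\|\psi\|$, where $\psi\ge0$ minimizes
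\begin{equation}
\langle\psi,(h-\mu)\psi\rangle+\tfrac12\mathcal D(\psi^2),\qquad
\mathcal D(f)=\iint f(x)v(x-y)f(y)\,dx\,dy,
\end{equation}
among functions of period $A$.

Our result is the following. \emph{Fix $v$, $T>0$, $\mu>2\pi^2$ and $0<\delta<1$. There is a $c_*>0$ such that, whenever $A,L\ge1/c_*$ and $0<\eps\le c_*/A$:}
\begin{enumerate}
\item[(i)] \emph{The filling obeys $cA/\eps\le\nu\le CA/\eps$, and}
\begin{equation}
\langle\hat\psi,\gamma\hat\psi\rangle\ge(1-\delta)\langle N\rangle .
\end{equation}
\item[(ii)] \emph{The total weight of $\hat\psi$ on eigenstates of $h$ with energy below $E_0+\Delta$ is at most $C/A$. Here $E_0$ is the ground state energy of $h$, and $\Delta>0$ is an absolute constant.}
\item[(iii)] \emph{For $\eps=c_*/A$, the filling is of order $A^2$ and}
\begin{equation}
\label{gain}
T/T_0\ge c\,\nu^{1/3},\qquad T/T_\Omega\ge c\,e^{c\sqrt\nu}.
\end{equation}
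\end{enumerate}
Throughout, $c$ and $C$ are positive constants that may change from line to line and never depend on $L$, $A$ or $\eps$. In particular, $L\to\infty$ may be taken with everything else fixed. Each pair interacts weakly, but $\mu-2\pi^2$, which sets the interaction energy per particle, is arbitrary.

The proof of (i) has four stages. We first show that every short piece of channel holds of order $1/\eps$ particles, with very rare exceptions. We then rewrite the gas exactly as a mixture of integer current models. In each of these, a Cauchy-Schwarz inequality bounds the coherence between distant points by the overlap of two random routes joining them. Finally, an energy estimate identifies the local amplitude of the condensate.

We use the Feynman-Kac formula \cite{ginibre},
\begin{equation}
\label{fk}
Z=\sum_N\frac1{N!}\sum_{\pi\in S_N}\int dx_1\cdots dx_N\int\prod_iW_{x_ix_{\pi(i)}}(d\omega_i)\,
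e^{-\sum_{i<j}U(\omega_i,\omega_j)} .
\end{equation}
Here $W_{xy}$ is $e^{\beta\mu}$ times the Wiener measure on paths in $\Omega$ that go from $x$ to $y$ in time $\beta$. The pair energy $U=\eps\int_0^\beta v(\omega(t)-\omega'(t))dt$ lies between $0$ and $g=\beta\eps$. We call the $x_i$ \emph{vertices} and the $\omega_i$ \emph{legs}, and write $\E$ for the average with these weights. The integer points of $\Omega$, which lie on the channel axes, are \emph{sites}. The number of particles in a set $Q$ is $N_Q$, and $H_q=H+\sum_iq(x_i)$. Since $v(0)>0$, all moments of $N$ and of the kinetic energy are finite in finite volume.

We begin with an upper bound on the density in the Gibbs state of $H_q$, for any $|q|\le1$. Let $a$ annihilate an orbital of norm at most one, and put $n=\langle a^\dagger a\rangle$. Give a transition between eigenstates the probability $e^{-\beta E_i}|\langle j|a|i\rangle|^2/(nZ_q)$. The mean of $e^{\beta(E_i-E_j)}$ is then $\langle aa^\dagger\rangle/n$, and Jensen's inequality gives the energy-entropy bound \cite{fannes}
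\begin{equation}
\label{eeb}
\beta\langle a^\dagger[a,H_q]\rangle\le n\ln(1+1/n)\le\beta en-\ln(1-e^{-\beta e})
\qquad\text{for every energy } e>0 .
\end{equation}
Take a cube $Q$, of a fixed size such that $v(x-y)\ge1/2$ for $x,y\in Q$. Let $0\le\chi\le1$ be smooth, equal to one on $Q$, and supported in the doubled cube $Q'$. Let $f_j,e_j$ be the Dirichlet modes and energies of $\Omega\cap Q'$. For $a_j=a(\chi f_j)$, completeness and the identity $\chi^2h+h\chi^2=2\chi h\chi-2|\nabla\chi|^2$ give
\begin{equation}
\sum_j\langle a_j^\dagger[a_j,H_q]\rangle=\sum_je_j\langle a_j^\dagger a_j\rangle
+\int\big[(q-\mu)\chi^2-|\nabla\chi|^2\big]\rho
+\eps\Big\langle\sum_{i\ne k}\chi^2(x_i)v(x_i-x_k)\Big\rangle .
\end{equation}
We sum Eq.~(\ref{eeb}) with $e=e_j$. The kinetic terms cancel, and the sum of logarithms is bounded by its value for the whole cube $Q'$. Thus $\eps\langle N_Q(N_Q-1)\rangle\le C\langle N_{Q'}\rangle+C$. If $M$ is the supremum of $\langle N_Q\rangle$ over translates of $Q$, then $\eps(M^2-M)\le CM+C$. Hence
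\begin{equation}
\label{upper}
\langle N_Q\rangle_q\le C/\eps .
\end{equation}

This implies a bound for all small functions of a leg. Put $\|F\|=\iint W_{xy}(F)\,dx\,dy+\int W_{xx}(F)\,dx$, where $W(F)=\int F\,dW$. We claim that
\begin{equation}
\label{poisson}
\E\,e^{\sum_iF(\omega_i)}\le e^{C\|F\|/\eps}\qquad\text{if } 0\le F\le c .
\end{equation}
Indeed, $e^F\le1+\tilde F$, where $\tilde F$ is twice the sum of $F$ and its time reverse. The kernel $K(x,y)=W_{xy}(\tilde F)$ is symmetric and bounded. Its row integral $k(x)$ is at most $1/2$, and $-k\le K\le k$ as operators. Expand $\prod_i[1+\tilde F(\omega_i)]$ and drop every interaction of the selected legs, which increases the weight. Cycles made only of selected legs contribute $\exp\sum_j\Tr K^j/j\le e^{C\|F\|}$, with the traces read as cyclic integrals. The other selected legs form chains, which insert $1+K+K^2+\cdots$ between consecutive unselected legs. Since $0\le(1-K)^{-1}\le e^{2k}$,
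\begin{equation}
\label{chain}
\E\,e^{\sum_iF(\omega_i)}\le e^{C\|F\|}\big\langle[(1-K)^{-1}]^{\otimes N}\big\rangle
\le e^{C\|F\|}\big\langle e^{2\sum_ik(x_i)}\big\rangle .
\end{equation}
The positions at time $\beta/2$ have the same law as the vertices. We may therefore apply Eq.~(\ref{chain}) again, to $2k(\omega(\beta/2))$. This replaces $2k$ by the smooth function $f=Ce^{\beta\nabla^2/2}k$, for which $|\nabla f|^2\le Cf$ by Cauchy-Schwarz.

To finish, let $V_t=e^{t\sum_if(x_i)/\beta}e^{-tH}$ and $q=-f/\beta-|\nabla f|^2$. For $t\le\beta/2$, differentiation gives
\begin{equation}
\frac{d}{dt}\|V_t\Psi\|^2\le-2\langle V_t\Psi,H_qV_t\Psi\rangle .
\end{equation}
The same holds on exterior powers of each $N$-particle space. So the product of the $j$ largest singular values of $V_t$ is at most that of $e^{-tH_q}$, for every $j$. This implies the same inequality for the sums of their squares \cite{simon}. (A trace estimate of this kind is also used in Ref.~\cite{openai}.) At $t=\beta/2$ it reads $\langle e^{\sum_if(x_i)}\rangle\le Z_q/Z$. Finally,
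\begin{equation}
\label{tilt}
\ln(Z_q/Z)=-\beta\int_0^1du\,\Big\langle\sum_iq(x_i)\Big\rangle_{uq}.
\end{equation}
By Eq.~(\ref{upper}) and the Gaussian decay of the heat kernel, this is at most $C\eps^{-1}\int k\le C\|F\|/\eps$. This proves Eq.~(\ref{poisson}). Taking $F$ to depend only on $\omega(\beta/2)$ shows that $\rho(x)\le C/\eps$, that $\langle N^2\rangle\le C|\Omega|^2/\eps^2$, and that $\eps N_Q$ has bounded moments of every order for cubes of fixed size.

Next we bound the density from below. Let $\theta=\min\{1,(\mu-2\pi^2)/4\}$. Around each site $z$ choose a straight piece of channel $P_z$, of a fixed length for which its lowest Dirichlet energy is at most $\mu-3\theta$. Let $Q_z$ be a cube of fixed size containing all points within $R$ of $P_z$. Then
\begin{equation}
\label{lower}
\langle N_{Q_z}\rangle_q\ge\theta/\eps\qquad\text{if } 0\le q\le\theta .
\end{equation}
Suppose not, so that $\eps v*\rho\le\theta$ on $P_z$. The mean number of particles in $k$-cycles confined to $P_z$ is the Wiener integral over one such cycle of its Boltzmann factor, averaged over an independent copy of the gas. The self-interaction of the cycle is at most $gk^2/2$. Jensen's inequality for the average over the gas gives
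\begin{equation}
\theta/\eps\ge e^{-gk^2/2}\Tr_{P_z}e^{-k\beta(-\nabla^2-\mu+q+\eps v*\rho)}\ge e^{k\beta\theta-gk^2/2}.
\end{equation}
This is false for $k=\lfloor\theta/\eps\rfloor$ and small $\eps$, which proves Eq.~(\ref{lower}). The bounds on $\nu$ in (i) follow.

The orbital $\psi$ obeys similar bounds. It is nonzero because $\mu>2\pi^2$, and it is a positive solution of $h_\psi\psi=0$, where $h_\psi=h-\mu+v*\psi^2$. Hence $h_\psi\ge0$. Multiplying the equation by $\chi^2\psi$ gives $\frac12(\int_Q\psi^2)^2\le C\int_{Q'}\psi^2$, so $\int_Q\psi^2\le C$ as before. Then $\psi=e^{-h_\psi}\psi\le e^{\mu}e^{\nabla^2}\psi\le C$. Testing $h_\psi\ge0$ on the lowest mode of $P_z$ gives $\int_{Q_z}\psi^2\ge3\theta$. Therefore
\begin{equation}
\label{psi}
\psi\le C,\qquad\|\psi\|^2\ge c|\Omega|,\qquad\eps\rho\le C .
\end{equation}

We also need many of the legs to be short and to end away from the walls. Let $\Omega_\eta$ be the network with its channels narrowed to width $1-2\eta$. For an integer $\ell$, put
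\begin{equation}
D_z=\Omega_\eta\cap\{|x-z|_\infty<\ell\},\qquad B_z=\Omega\cap\{|x-z|_\infty<\ell+1\}.
\end{equation}
A leg is \emph{regular} at $z$ if it stays in $B_z$ and has both ends in $D_z$. Let $N_z^{\rm reg}$ count these legs. Let $\Theta_z$ be the total time all legs spend in $Q_z$, and $\Theta_z'$ the part due to legs not regular at $z$. Then $\beta N_z^{\rm reg}\ge\Theta_z-\Theta_z'$. For a small fixed $\alpha>0$ and any set $S$ of sites, Eqs.~(\ref{poisson}), (\ref{tilt}) and (\ref{lower}) give
\begin{equation}
\E\,e^{-\alpha\sum_S\Theta_z}\le e^{-\alpha\beta\theta|S|/\eps},\qquad
\E\,e^{\alpha\sum_S\Theta'_z}\le e^{C\alpha(e^{-c\ell^2}+\eta\ell)|S|/\eps}.
\end{equation}
The two small terms are the Gaussian cost of a long excursion and the volume of the nearby wall layer. We fix $\ell$ large and then $\eta$ small, with $\eta$ also small compared with $\delta$. Cauchy-Schwarz yields
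\begin{equation}
\label{regular}
\E\,e^{-(\alpha\beta/2)\sum_SN_z^{\rm reg}}\le e^{-c|S|/\eps}.
\end{equation}
From here on constants may depend on $\ell$ and $\eta$; those in Eq.~(\ref{psi}) do not. For large $A$ the sets $D_z$ and $B_z$ are connected and take finitely many shapes. The mass $\sigma_z=\int_{D_z}\psi^2$ is at least $\theta$, so Harnack's inequality gives $\psi\ge c$ on $D_z$. We define normalized local orbitals $u_z=\psi\ind_{D_z}/\sqrt{\sigma_z}$, with occupations $\hat n_z=a^\dagger(u_z)a(u_z)$.

The second stage singles out legs that can be reconnected at no cost in energy. It adapts the splitting of Markov kernels \cite{nummelin} and the bond variables of Edwards and Sokal \cite{es}. Each site is given five labels, called \emph{hubs}. We use the letter $z$ for hubs too, and a hub inherits the sets and orbital of its site. Independently for each leg $\omega$, running from $x$ to $y$, we assign the mark $z$ with probability
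\begin{equation}
\label{mark}
p_z(\omega)=\kappa\,\frac{u_z(x)u_z(y)\ind[\omega\subset B_z]}{W_{xy}(\text{paths in }B_z)},
\end{equation}
and no mark with the remaining probability. The denominator is bounded above and below on $D_z\times D_z$. A small constant $\kappa$ therefore ensures $\sum_zp_z\le1$, while $p_z\ge c$ for legs regular at $z$.

We now define a pair energy $\bar U\ge U$ that depends on a marked leg only through its mark. For two unmarked legs, $\bar U=U$. For a leg marked $z$ and an unmarked one, $\bar U$ is $\eps$ times the time the latter spends within $R$ of $B_z$. For marks $z$ and $z'$, $\bar U=gJ_{zz'}$, where $J_{zz'}=1$ if $B_z$ and $B_{z'}$ are within $R$ of each other and $J_{zz'}=0$ otherwise. We link each pair of legs independently with probability $1-e^{U-\bar U}$. This leaves the law of the legs unchanged, and an unlinked pair now has weight exactly $e^{-\bar U}$.

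A \emph{$z$-leg} is a leg with mark $z$ and no links, and $n_z$ is their number. Let $Y_z$ be the sum, over all legs, of their energy $\bar U$ with a test leg marked $z$. It is at least $gn_z$, and at most $\eps$ times the total time spent in a fixed neighborhood of $z$. There is a $c_1>0$ such that, for every set $S$ of hubs,
\begin{equation}
\label{peierls}
\E\,e^{c\sum_SY_z/\eps}\le e^{C|S|/\eps},\qquad
\Pr(n_z<c_1/\eps\text{ for all }z\in S)\le e^{-c|S|/\eps}.
\end{equation}
The first bound is Eq.~(\ref{poisson}). For the second, thin $S$ by a constant factor so that $J_{zz'}=0$ for distinct members. A hub can fail in three ways. It suffices to bound the probability that all hubs of a set fail in the same way, since one way accounts for a third of them, and the number of subsets is harmless for small $\eps$.

First, the number $M_z$ of legs marked $z$ may be less than $c/\eps$. Given the legs, the mean of $e^{-\sum_SM_z}$ is at most $e^{-c\sum_SN_z^{\rm reg}}$, so Eq.~(\ref{regular}) controls this case. Second, $Y_z$ may exceed a large constant $Y_*$, which the first bound controls. Third, neither may happen and $n_z$ may still be small. Given the legs and marks, choose a group of $m=\lfloor c/\eps\rfloor$ legs marked $z$, with $gm\le e^{-Y_*}/8$. Independently, each has no link leaving the group with probability at least $e^{-Y_*}$. The number of links inside the group has mean at most $gm^2/2\le me^{-Y_*}/16$. By Chernoff's bounds, except with probability $e^{-c/\eps}$,
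\begin{equation}
n_z\ge me^{-Y_*}/2-2\cdot me^{-Y_*}/8=me^{-Y_*}/4 .
\end{equation}
Different hubs of $S$ involve independent links, which completes the proof of Eq.~(\ref{peierls}).

We can now sum over the $z$-legs exactly. An \emph{edge} $e=(z,z')$ is an ordered pair of hubs at neighboring sites. Let $m_e$ count the vertices at which a $z$-leg ends and a $z'$-leg starts. Let $\xi$ record all legs that are unmarked or linked, with their marks and links. It also records all vertices not counted by $m$, with the hub of any $z$-leg ending or starting there. Let $n_z^+$ and $n_z^-$ count the vertices assigned an end and a start of a $z$-leg. Up to terms fixed by $\xi$, they equal $\sum_{z'}m_{zz'}$ and $\sum_{z'}m_{z'z}$.

By Eq.~(\ref{mark}), integrating a $z$-leg gives $\kappa u_z(x)u_z(y)$, so all $n_z!$ ways of joining starts to ends have the same weight. Integrating a vertex counted by $m_e$ gives $a_e=\langle u_z,u_{z'}\rangle\ge c$. With $d\xi$ the weight of the recorded objects, Eq.~(\ref{fk}) becomes
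\begin{gather}
\label{hub}
Z=\int d\xi\sum_m\Phi(\xi,m)\,\ind[n^+=n^-],\qquad
\Phi=e^{-E(n^+)}\prod_e\frac{a_e^{m_e}}{m_e!}\prod_zn_z^+!\,,\\
E(n)=\sum_z\Big(b_z-\frac g2-\ln\kappa\Big)n_z+\frac g2\sum_{z,z'}J_{zz'}n_zn_{z'} .
\end{gather}
Here $b_z$ is the contribution of the legs in $\xi$ to $Y_z=b_z+g(Jn^+)_z$.

The coherence $G_{ss'}=\langle u_s,(1+\gamma)u_{s'}\rangle$ between hubs at different sites has the same form. Add to Eq.~(\ref{fk}) one extra leg, with no interactions and with weight $u_s(x)u_{s'}(y)$. It either closes on itself or is inserted at a vertex, so the total weight is $ZG_{ss'}$. Count its start in $n_s^-$ and its end in $n_{s'}^+$, and let $1_s$ be the unit vector at $s$. The numbers of true $z$-legs are $n=n^+-1_{s'}=n^--1_s$, and there are $(n_s+1)(n_{s'}+1)\prod_zn_z!$ ways of joining. Since $E(n^+)-E(n)=Y_{s'}-g-\ln\kappa$,
\begin{equation}
\label{open}
ZG_{ss'}=\int d\xi\sum_m\Phi(\xi,m)\,\ind[n^+-n^-=1_{s'}-1_s]\,(n_s^++1)\frac{e^{Y_{s'}-g}}\kappa .
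\end{equation}
In the same way, turning one or two $z$-legs into such extra legs gives
\begin{equation}
\label{moments}
\E\,\frac{n_ze^{Y_z-g}}\kappa=\langle\hat n_z+1\rangle,\qquad
\E\,\frac{n_z(n_z-1)e^{2Y_z-3g}}{\kappa^2}=\langle(\hat n_z+1)(\hat n_z+2)\rangle .
\end{equation}

Two real auxiliary fields make $\Phi$ a product over edges. The quadratic part of $E(n^+)$ is $\frac g2m\cdot\tilde Jm$, where $\tilde J_{ee'}$ is $J$ evaluated at the first hubs of $e$ and $e'$. Its row sums are bounded, so we can fix a constant $\Lambda\ge2\|\tilde J\|$ and put $\bar g=g\Lambda$. With $\phi$ a centered Gaussian vector of covariance $\Sigma=g(\Lambda-\tilde J)$,
\begin{equation}
n_z^+!=\int_0^\infty\tau_z^{n_z^+}e^{-\tau_z}d\tau_z,\qquad
e^{-\frac g2m\cdot\tilde Jm}=e^{-\frac{\bar g}2\sum_em_e^2}\,\E_\phi\,e^{\phi\cdot m}.
\end{equation}
We extend $\E$ to the resulting joint law. Given the particle configuration, the $\tau_z$ are independent Gamma variables of mean $n_z^++1$. Independently of them, $\phi=\Sigma m+\zeta$, with $\zeta$ centered Gaussian of covariance $\Sigma\le C\eps$. Given instead $(\xi,\tau,\phi)$, the weight of $m$ is $\prod_e\lambda_e^{m_e}e^{-\bar gm_e^2/2}/m_e!$, subject to the constraint. The activity $\lambda_e$ is a function of $(\xi,\tau,\phi)$. In terms of $\zeta$, for $e=(z,z')$, it reads
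\begin{equation}
\label{activity}
\lambda_e=\kappa a_e\tau_z\,e^{g/2-Y_z+\bar gm_e+\zeta_e}\ge c\,\tau_ze^{-Y_z-|\zeta_e|}.
\end{equation}

The last factors of Eq.~(\ref{open}) can also be moved to these fields. For a hub $z$, choose an edge $e$ starting there and put $y=(\Lambda-\tilde J)^{-1}\tilde J1_e$. Then $|y|\le1$ and $y\cdot\phi=g(\tilde Jm)_e+y\cdot\zeta$. Consequently
\begin{equation}
X_z=\kappa^{-1}\exp\big(Y_z-g+y\cdot\zeta-\tfrac12y\cdot\Sigma y\big)
\end{equation}
depends only on $\xi$ and $\phi$. Given $\xi$ and $m$, the mean of $\tau_sX_{s'}$ is $(n_s^++1)e^{Y_{s'}-g}/\kappa$, as required.

The constraints involve only the net current $j_b=m_{zz'}-m_{z'z}$ on each bond $b=\{z,z'\}$. If $\lambda,\lambda'$ are the two activities of the bond, this current has weight
\begin{equation}
\label{bond}
w_b(j)=\sum_{m-m'=j}\frac{\lambda^m\lambda'^{m'}}{m!\,m'!}e^{-\bar g(m^2+m'^2)/2},
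\end{equation}
which is positive for every integer $j$. Let $\mathcal Z(d)$ be the sum of $w(j)=\prod_bw_b(j_b)$ over currents of divergence $d$. The constraint in Eq.~(\ref{hub}) fixes $d=d(\xi)$, and we arrive at the exact formula
\begin{equation}
\label{mixture}
G_{ss'}=\E[\tau_sX_{s'}\mathcal R_{ss'}],\qquad
\mathcal R_{ss'}=\frac{\mathcal Z(d+1_{s'}-1_s)}{\mathcal Z(d)} .
\end{equation}

The third stage bounds $\mathcal R_{ss'}$ from below. Averaging over random routes before taking a second moment goes back to Refs.~\cite{bpp,gs}, and was applied to the Bose gas in Ref.~\cite{openai}. For integer currents it takes a short form. Each $w_b$ is log-concave, being a convolution of log-concave sequences. Put
\begin{equation}
r_b=\sup_j\frac{w_b(j)^2}{w_b(j-1)w_b(j+1)}\ge1 .
\end{equation}
Let $\Gamma,\Gamma'$ be independent copies of a random self-avoiding route from $s'$ to $s$, regarded as unit currents. Then
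\begin{equation}
\frac{w(j-\Gamma)w(j-\Gamma')}{w(j)}\le w(j-\Gamma-\Gamma')\prod_{b\in\Gamma\cap\Gamma'}r_b .
\end{equation}
A bond used by at most one route contributes equally to both sides. For a shared bond, use the definition of $r_b$ if the directions agree and log-concavity if they do not. Now sum over $j$ of divergence $d+1_{s'}-1_s$. By Cauchy-Schwarz,
\begin{equation}
\mathcal Z(d)^2=\Big[\sum_j\E_\Gamma w(j-\Gamma)\Big]^2
\le\Big[\sum_jw(j)\Big]\Big[\E_{\Gamma,\Gamma'}\sum_j\frac{w(j-\Gamma)w(j-\Gamma')}{w(j)}\Big].
\end{equation}
The current $j-\Gamma-\Gamma'$ has divergence $d+1_s-1_{s'}$. Hence $\mathcal R_{ss'}\mathcal R_{s's}\ge1/O$, where $O=\E_{\Gamma,\Gamma'}\prod_{b\in\Gamma\cap\Gamma'}r_b$. Because $G_{ss'}=G_{s's}$, we may average Eq.~(\ref{mixture}) with its transpose and bound the arithmetic mean by the geometric mean:
\begin{equation}
\label{key}
G_{ss'}\ge\E\sqrt{(\tau_sX_s)(\tau_{s'}X_{s'})/O}\,.
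\end{equation}
Only shared bonds appear here, so the length of the routes costs nothing.

To estimate $r_b$, we may take $j\ge0$ by symmetry. Let $\E_j$ average over the terms of Eq.~(\ref{bond}), for which $m\ge m'$. Raising or lowering $m$ by one gives
\begin{equation}
\frac{w_b(j+1)}{w_b(j)}\ge\E_j\frac{\lambda e^{-\bar g(m+1/2)}}{m+1},\qquad
\frac{w_b(j-1)}{w_b(j)}\ge\E_j\frac{me^{\bar g(m-1/2)}}\lambda .
\end{equation}
By Cauchy-Schwarz the product is at least $e^{-\bar g}[1-\E_j(m+1)^{-1}]^2$. Raising both $m$ and $m'$ multiplies a term by at least $\lambda\lambda'e^{-2\bar g(m+1)}/(m+1)^2$, and the mean of this factor cannot exceed one. With $x=(\lambda\lambda')^{-1/2}$, it follows that $\E_j(m+1)^{-1}\le\bar g+x$. We use this when $x\le1/4$. For larger $x$, note that the term $m=0$, if present, is $e^{\bar g}x^2$ times the term $m=1$. Thus $1-\E_j(m+1)^{-1}\ge\frac12(1+e^{\bar g}x^2)^{-1}$. Together these give
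\begin{equation}
\label{resist}
r_b-1\le C(\eps+x+x^4)\le C\eps\Big(1+\frac1{\eps\lambda}\Big)^2\Big(1+\frac1{\eps\lambda'}\Big)^2 .
\end{equation}

We draw the routes on the sites, independently of the gas. They start and end at the hubs $s'$ and $s$, and at each intermediate site they use the hub with the largest $\tau$. This is allowed because $\tau$ is fixed in the current model. It is the reason for having five hubs: the largest value $\tau^*$ obeys $\Pr(\tau^*<u)\le u^5$ in every particle configuration. The conditional mean of $(1+1/\eps\tau^*)^4$ is therefore always at most $C\eps^{-4}$. It is at most $C$ when the first hub of the site has $n_z\ge c_1/\eps$.

Let $\mathcal E$ be the event $\tau_s,\tau_{s'}\ge c_1/2\eps$, whose probability tends to one as $\eps\to0$. For any set $S$ of bonds along a route,
\begin{equation}
\label{product}
\E\Big[\ind_{\mathcal E}\prod_{b\in S}(r_b-1)\Big]\le(C\eps)^{|S|}.
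\end{equation}
To see this, insert Eq.~(\ref{activity}) into Eq.~(\ref{resist}). Each site meets at most two bonds of $S$, so it contributes at most $(1+1/\eps\tau^*)^4e^{4Y_z}$, or $Ce^{4Y_z}$ at an endpoint. The Gaussian factors are bounded by $\prod_ee^{2|\zeta_e|}$, taken over all $50|S|$ edges between the sites of these bonds. This has mean at most $C^{|S|}$. After averaging over $\zeta$ and $\tau$, what remains is a product over at most $2|S|$ sites of $C(1+\eps^{-4}\ind[n_z<c_1/\eps])e^{4Y_z}$. Its mean is at most $C^{|S|}$, by Cauchy-Schwarz, Jensen's inequality and Eq.~(\ref{peierls}).

The routes are built from independent displacements on all scales, as in Ref.~\cite{bpp}. We work on the lattice of junctions, in units of $A$. Suppose that the junctions nearest to $s'$ and $s$ are separated most along the first axis, by $r_*\le L/2$. In plane $r=0,\dots,r_*$, displace the straight line between them transversely by
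\begin{equation}
x_\perp(r)=\sum_{k\ge1}\frac{2^k}{k^2}\sum_{i\ge1:\,(i+1)2^k\le r_*}c_{ki}\,\big(1-|2^{-k}r-i|\big)_+ ,
\end{equation}
with $c_{ki}$ independent and uniform in $[-\frac14,\frac14]^2$. This vanishes at both ends and has bounded increments. Its components are at most $L/8$ in size, so wrapping around the torus produces no extra meetings. Round to the nearest junction in each plane, join successive junctions by shortest paths, attach $s'$ and $s$, and erase loops.

Two such routes share at most $CA\mathcal N$ bonds, where $\mathcal N\ge1$ counts the planes with $|x_\perp(r)-x_\perp'(r)|\le C$. Take $0\le r'<r$ with $p=\min(r-r',r_*-r)\ge4$, and choose $k$ with $2^{k+1}\le p<2^{k+2}$. One tent function at scale $k$ is at least $1/2$ at $r$ and vanishes on $[0,r']$. Conditioning on all other coefficients shows that plane $r$ is counted with probability at most $Cp^{-2}\ln^4p$, whatever happened up to $r'$. The sum of these probabilities over $r$ is bounded. Iterating gives $\E\binom{\mathcal N}{l}\le C^l$ for every $l$. Expanding $\prod_br_b$ and using Eq.~(\ref{product}), we obtain for small $\eps A$
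\begin{equation}
\label{overlap}
\E[\ind_{\mathcal E}(O-1)]\le\E(1+C\eps)^{CA\mathcal N}-1\le C\eps A .
\end{equation}
Thus $O\to1$ in probability as $c_*\to0$, uniformly in $s$, $s'$ and $L$.

The fourth stage evaluates the amplitudes $\tau_sX_s$ in Eq.~(\ref{key}). With $\hat\rho=\sum_i\delta_{x_i}$, completing the square gives
\begin{equation}
H=\sum_i\Big(h_{\psi,i}-\frac\eps2\Big)+\frac{\mathcal D(\eps\hat\rho-\psi^2)-\mathcal D(\psi^2)}{2\eps}.
\end{equation}
The coherent state of $\psi/\sqrt\eps$ has energy $-\mathcal D(\psi^2)/2\eps$, which bounds the grand potential from above. By the Gibbs variational principle for the ideal gas with one-body Hamiltonian $(h_\psi+\eps)/2$, the entropy is at most
\begin{equation}
\frac\beta2\Tr(h_\psi+\eps)\gamma-\Tr\ln\big(1-e^{-\beta(h_\psi+\eps)/2}\big).
\end{equation}
Since $h_\psi\ge0$ and $\Tr e^{-\beta h_\psi/2}\le C|\Omega|$, the logarithmic term contributes at most $C|\Omega|\ln(1/\eps)$. Using $\eps\langle N\rangle\le C|\Omega|$,
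\begin{equation}
\label{energy}
\Tr h_\psi\gamma+\eps^{-1}\langle\mathcal D(\eps\hat\rho-\psi^2)\rangle\le C|\Omega|\ln(1/\eps).
\end{equation}

The first term controls local excitations. We have $\langle f,h_\psi f\rangle=\int\psi^2|\nabla(f/\psi)|^2$, and $c\le\psi\le C$ on each $D_z$. Poincar\'e's inequality on these sets gives $\sum_z\langle N_{D_z}-\hat n_z\rangle\le C\Tr h_\psi\gamma$.

The second term controls the local particle numbers. Approximate $\ind_{D_z}$ in $L^1$ by a Schwartz function $f_z$ with compactly supported Fourier transform, using translates of one function for each shape. By Eq.~(\ref{psi}), this changes $\int(\eps\hat\rho-\psi^2)\ind_{D_z}$ by at most $C\|f_z-\ind_{D_z}\|_1$ in mean absolute value. The transform of $v$ is bounded below on compact sets, so Parseval's identity gives $\sum_z|\int(\eps\hat\rho-\psi^2)f_z|^2\le C_f\,\mathcal D(\eps\hat\rho-\psi^2)$. Let $\eps\to0$ and then refine the approximation. For a site $z$ chosen uniformly at random, $\eps N_{D_z}-\sigma_z\to0$ in mean absolute value, uniformly in $A$ and $L$.

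The operators $0\le\hat n_z\le N_{D_z}$ commute, and $\eps N_{D_z}$ has bounded moments. So $\eps\hat n_z-\sigma_z\to0$ in mean square. Equation~(\ref{moments}) transfers this to $\eps n_ze^{Y_z-g}/\kappa-\sigma_z$, because $\eps^2\E\,n_ze^{2Y_z}\le C\eps$. Also $\tau_z/n_z\to1$ and $y\cdot\zeta-\frac12y\cdot\Sigma y\to0$ in probability. We conclude that, for a random site,
\begin{equation}
\label{amplitude}
\eps\tau_zX_z-\sigma_z\to0\quad\text{in probability}.
\end{equation}

Now choose sites $s$ spaced $2\ell$ apart along each channel, at least $\ell+1$ from the junctions, and one hub at each. They make up a fraction of all sites that is bounded below, so Eq.~(\ref{amplitude}) holds for them too. Their sets $D_s$ are disjoint and miss only a fraction $C(\eta+\ell/A)$ of $\Omega$. The restriction of $\psi$ to their union is $\psi'=\sum_s\sqrt{\sigma_s}\,u_s$. Summing Eq.~(\ref{key}) over distinct pairs, with Eqs.~(\ref{overlap}) and (\ref{amplitude}), gives
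\begin{equation}
\eps\langle\psi',\gamma\psi'\rangle\ge(1-o(1))\|\psi'\|^4,
\end{equation}
where $o(1)\to0$ as $c_*\to0$. By Eq.~(\ref{psi}), with constants independent of $\ell$ and $\eta$,
\begin{equation}
\eps\langle N\rangle\le\big[1+o(1)+C(\eta+\ell/A)\big]\|\psi'\|^2,\qquad
\|\psi-\psi'\|^2\le C(\eta+\ell/A)\|\psi\|^2 .
\end{equation}
Since $\|\gamma\|\le\langle N\rangle$, the fraction of particles in $\hat\psi$ is at least $1-C\sqrt\eta-o(1)$. This proves (i).

The condensate is an excited state because a single particle is bound at the junctions, as is known for crossed waveguides \cite{waveguide}. The ball of radius $1/\sqrt2$ about a junction lies in $\Omega$ and has Dirichlet energy $2\pi^2$. The part of $\Omega$ in the concentric cube of side $4$ is strictly larger, so its energy is $2\pi^2-2\Delta$ for some $\Delta>0$. Hence $E_0+\Delta\le2\pi^2-\Delta$.

Let $f$ be a real periodic eigenfunction of $h$ with energy $E\le2\pi^2-\Delta$, normalized in one cell. There are at most four orthogonal ones: after Neumann decoupling, the channels have no spectrum below $2\pi^2$, and the unit junction cube has four such modes. Let $t(x)$ be the distance along the channel to the nearest junction cube, and put $F=e^{t\sqrt{\Delta/2}}f$. In one cell, the transverse energy bound and the eigenvalue equation give
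\begin{equation}
2\pi^2\int_{\rm channels}F^2\le\int|\nabla F|^2=E\int F^2+\frac\Delta2\int_{\rm channels}F^2 .
\end{equation}
Thus $\int F^2\le C$, and so $\int|f|\le C$. The function $\psi$ is periodic and bounded, with squared norm at least $cA$ per cell. Its relative weight on each $f$ is therefore at most $C/A$, which proves (ii). Physically, repulsion saturates the junctions and forces almost all particles into the channels.

The same decay shows why the ideal gas fails to condense. Cutting off the ground state at the middle of every channel gives $L^3$ disjoint trial states, each of energy at most $E_0+Ce^{-cA}$. The lowest band thus has width at most $Ce^{-cA}$. At the critical point its thermal population cannot exceed $\nu$ per cell, so
\begin{equation}
\nu\ge\big[\exp(Ce^{-cA}/T_\Omega)-1\big]^{-1},\qquad\text{and hence}\qquad T_\Omega\le C(\nu+1)e^{-cA}.
\end{equation}
For $\eps=c_*/A$, statement (i) makes $\nu$ of order $A^2$, and so $T_0$ is of order $\nu^{-1/3}$. As $T$ is fixed, this proves (iii).

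Two objections may be raised. The first is that $T\gg T_0$ makes the thermal wavelength much shorter than the mean particle spacing. That spacing, however, is averaged over the whole material, and inside the channels the gas is degenerate. The pores supply a high local density, and the repulsion turns it into coherence, which the ideal gas in the same pores does not achieve. One may then ask whether another geometry or a stronger interaction could gain much more than Eq.~(\ref{gain}).

At fixed condensate fraction it cannot, by a standard use of Bogoliubov's inequality \cite{hohenberg,roepstorff}. Consider spinless bosons with any real potential energy that is invariant under lattice translations, allowing walls and hard cores. Let the Gibbs state satisfy $\langle N^2\rangle\le K_2\langle N\rangle^2$. This holds with $K_2=1$ in the canonical ensemble, and with $K_2\le C$ in our model. Let $N_0=f_0\langle N\rangle$ be the largest eigenvalue of $\gamma$. Because $\gamma(x,y)\ge0$, its eigenfunction $\psi_0$ can be chosen nonnegative, and then periodic by averaging over translations.

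For $k$ in the Brillouin zone, the orbitals $\psi_k=e^{ik\cdot x}\psi_0$ are orthonormal. Call their occupations $\hat N_k$, with means $N_k$. Bogoliubov's inequality states that
\begin{equation}
|\langle[B,F]\rangle|^2\le\tfrac12\beta\langle BB^\dagger+B^\dagger B\rangle\langle[F^\dagger,[H,F]]\rangle .
\end{equation}
For $k\ne0$, take $B=a^\dagger(\psi_0)a(\psi_k)$ and $F=\sum_je^{ik\cdot x_j}$. The three operators in brackets are $\hat N_0-\hat N_k$, $2\hat N_0\hat N_k+\hat N_0+\hat N_k$ and $2k^2N$. Summing over $k$, with $\hat N_0\sum_{k\ne0}\hat N_k\le N^2/4$, gives
\begin{equation}
\label{bog}
\sum_{k\ne0}\frac{(N_0-N_k)^2}{k^2}\le\beta\langle N\rangle^3\Big(\frac{K_2}2+\frac1\nu\Big).
\end{equation}
On a cubic lattice of period $A$ we have $k^2\le3\pi^2/A^2$, and the numerators sum to at least $(L^3-1)N_0^2-2N_0\langle N\rangle$. As $L\to\infty$,
\begin{equation}
f_0^2\,T\le\frac{3\pi^2(K_2\nu+2)}{2A^2},\qquad\text{so}\qquad
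\frac T{T_0}\le\frac{CK_2}{f_0^2}\,\nu^{1/3}\quad\text{for }\nu\ge1 .
\end{equation}
The exponent $1/3$ in Eq.~(\ref{gain}) is therefore optimal.

The second objection is that a network seems unnecessary, since Ref.~\cite{olsen} argues that a corrugated substrate lets a single slit pore evade Hohenberg's theorem. But Eq.~(\ref{bog}) needs only discrete translation symmetry, and it applies equally to a pore with $L^2$ cells. At most $2/f_0$ of the $N_k$ exceed $N_0/2$, and the sum of $k^{-2}$ over the others is at least $L^2(c\ln L-C/f_0)$. It follows that $f_0\le C/\sqrt{\ln L}$ at every $T>0$, in agreement with Ref.~\cite{hohenberg}. Corrugation pins the density but leaves the phase free. Whatever happens in a finite patch, the off-diagonal long range order claimed for the slit pore cannot occur.

We have shown that an exact equilibrium state can place nearly all particles in an orbital almost orthogonal to the lowest band. It does so at a temperature above both ideal gas benchmarks by an unbounded factor, and within a constant of the highest temperature allowed by its period, density and condensate fraction.

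The theorem concerns soft, weak pair potentials in the grand canonical ensemble. We have not estimated its constants, and it predicts no critical temperature for H$_2$, whose hard core lies outside its assumptions. It does suggest where to look for such a condensate: in porous solids or optical potentials whose channels connect in all three directions, with many particles per unit cell.

\section*{Acknowledgments}
The idea of raising the critical temperature by interaction-driven condensation into an excited state is due to Ref.~\cite{olsen}.

\end{document}
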